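# Primes for which $x\mapsto x^x$ has no nontrivial fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $c(q)$ be the probability that a random completely additive function with values in $\mathbb F_q$ omits the value $1$ on $\{1,\dots,q-1\}$. Felix and Kurlberg proved that $c(q)=1/e+O(1/\log\log q)$. We find the true size of the error:
$$c(q)=\frac1e-\frac{3}{2e\pi^2}\,\frac{\log q}{q}+O\Big(\frac1q\Big).$$
They used their estimate to show that at most $\pi(N)/(\log\log\log N)^{1-1/e+o(1)}$ primes $p\le N$ have no solution of $x^x\equiv x \pmod p$ with $1<x<p$. We improve this to $\pi(N)/(\log\log N)^{1-o(1)}$. Given the zero-free half-plane for Dedekind zeta functions established in recent preprints, we obtain $N/(\log N)^{2-o(1)}$. This matches the lower bound conjectured by Kurlberg, Luca and Shparlinski, including its secondary factor.

## 1. Introduction

The letters $p,q,\ell$ denote primes, and $\log_k$ is the $k$-fold iterated natural logarithm. For a positive rational $a$, let $\nu(a)=(\nu_\ell(a))_\ell$ be the vector of exponents in its prime factorisation. Put
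$$F(p)=\#\{1\le x\le p-1: x^x\equiv x \!\!\pmod p\},\qquad \mathcal A(N)=\{p\le N:F(p)=1\}.$$
For $1\le n<q$ and $\mathbf x=(x_\ell)_{\ell<q}\in\mathbb F_q^{\pi(q-1)}$, put $\mathscr L_n(\mathbf x)=\sum_{\ell<q}\nu_\ell(n)x_\ell$. Let $c(q)$ be the proportion of vectors $\mathbf x$ such that $\mathscr L_n(\mathbf x)\neq1$ for all $1\le n<q$.

### Previous results

Kurlberg, Luca and Shparlinski [KLS] proved
$$c(q)\le 1-\vartheta+o(1),\qquad \#\mathcal A(N)\le \frac{\pi(N)}{(\log_3N)^{\vartheta+o(1)}},\qquad \vartheta=0.4231\ldots.$$
The best previous results known to us are those of Felix and Kurlberg [FK, Theorem 1.1 and Corollary 1.2]:
$$c(q)=\frac1e+O\Big(\frac1{\log_2q}\Big),\qquad \#\mathcal A(N)\le\frac{\pi(N)}{(\log_3N)^{1-1/e+o(1)}}.\tag{1.1}$$
In the other direction, a heuristic argument in [KLS, §3.1] predicts
$$\#\mathcal A(N)\ge\frac{N}{(\log N)^2}\exp\Big(\Big(\frac1{\log2}+o(1)\Big)\log_3N\,\log_4N\Big),\tag{1.2}$$
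and those authors expect this to be close to the true order of magnitude.

### New results

Our first two theorems improve both estimates in (1.1), using only classical tools.

**Theorem 1.** *For primes $q$,*
$$c(q)=\frac1e-\frac{3}{2e\pi^2}\,\frac{\log q}{q}+O\Big(\frac1q\Big).$$

**Theorem 2.** *For large $N$,*
$$\#\mathcal A(N)\ll\frac{\pi(N)}{\log_2N}\exp\Big(\frac{\log_4N\,\log_5N}{\log2}+7\log_4N\Big)=\frac{\pi(N)}{(\log_2N)^{1-o(1)}}.$$

Write $\xi_k=e^{2\pi i/k}$. By a *Kummer field* we mean a field $\mathbb Q(\xi_k,a_1^{1/k},\dots,a_s^{1/k})$ with $a_i\in\mathbb Q_{>0}$. Such a field is Galois over $\mathbb Q$. Our third theorem uses the following statement.

> **(Z)** There is a $\theta>0$ such that the Dedekind zeta function of every Kummer field has no zero with $\operatorname{Re}s>1-\theta$.

**Theorem 3.** *If* (Z) *holds, then for large $N$,*
$$\#\mathcal A(N)\ll\frac{N}{(\log N)^2}\exp\Big(\frac{\log_3N\,\log_4N}{\log2}+7\log_3N\Big).$$

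This upper bound matches (1.2), including the constant $1/\log 2$. We do not prove the lower bound (1.2).

Statement (Z) follows from the generalised Riemann hypothesis. It also follows from this theorem in a 2026 preprint of OpenAI [O, Theorem 1.2]:

> If $M$ is a cyclotomic field containing $\xi_{12}$, then no finite-order Hecke $L$-function of $M$ vanishes in $\operatorname{Re}s>1-10^{-6}$.

Indeed, let $K$ be a Kummer field as above, and put $K'=K(\xi_{12k})$. Then $K'$ is abelian over $M=\mathbb Q(\xi_{12k})$, so $\zeta_{K'}$ is a product of such $L$-functions. Also $K'/K$ is abelian, so $\zeta_{K'}/\zeta_K$ is entire. Hence (Z) holds with $\theta=10^{-6}$.

Zero-free half-planes for all number fields have since been given by Cureton and Thorner (see the introduction of [FSW]) and by Liu [L]. With any one of these results, Theorem 3 is unconditional. We display (Z) as a hypothesis because these are recent preprints whose proofs we have not checked. Theorems 1 and 2 do not use them.

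### Methods

For Theorem 1 we replace the truncated inclusion–exclusion of [FK] by Whitney's broken circuit expansion. All linearly dependent sets of forms then drop out exactly. The secondary term comes from the equations $ab=c^2$ and $ab=cd$.

For Theorems 2 and 3 we start from the construction of [KLS], which obtains fixed points from fractions $n/q$ with $q\mid p-1$ and counts primes by the Chebotarev theorem. We make two changes.

* We allow composite denominators, as in the heuristics of [KLS, §3.1] and [FH]. We prove that $r$ suitable prime factors of $p-1$ then give a failure probability $O(e^{-2^r})$, in place of about $e^{-r}$.
* We adjoin only a few radicals at a time, so that much larger prime factors of $p-1$ can be used.

The determinant argument comparing ranks over $\mathbb Q$ and $\mathbb F_q$ is taken from [FK].

We write $\tau(n)$ for the number of divisors of $n$, $\omega(n)$ for the number of its prime divisors, and $\operatorname{rad}(n)$ for their product. We put $\operatorname{li}(N)=\int_2^N du/\log u$.

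## 2. Proof of Theorem 1

Let $q$ be large, let $E=\{2,\dots,q-1\}$, and let $\bar\nu(n)$ be $\nu(n)$ reduced modulo $q$. For $n<q$ we have $\nu_\ell(n)\le\log q/\log2<q$. So the $\ell$-coordinate of $\bar\nu(n)$ is nonzero exactly when $\ell\mid n$.

### 2.1. The broken circuit expansion

Call a nonempty set $B\subseteq E$ *broken* if there are an integer $n_0$ with $1\le n_0<\min B$ and coefficients $\lambda_n\in\mathbb F_q$ such that
$$\bar\nu(n_0)=\sum_{n\in B}\lambda_n\bar\nu(n),\qquad\sum_{n\in B}\lambda_n=1.\tag{2.1}$$
Call $S\subseteq E$ *free* if it has no broken subset. The next lemma is a form of Whitney's theorem [W]. We include the usual proof by an involution (compare [BS]).

**Lemma 4.** *We have* $\displaystyle c(q)=\sum_{S\text{ free}}(-1/q)^{|S|}$.

*Proof.* For $S\subseteq\{1,\dots,q-1\}$, let $P(S)$ be the proportion of $\mathbf x$ with $\mathscr L_n(\mathbf x)=1$ for all $n\in S$. By inclusion–exclusion, $c(q)=\sum_S(-1)^{|S|}P(S)$.

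Call $n_0\in\{1,\dots,q-1\}$ a *witness* for $S$ if $\bar\nu(n_0)$ lies in the affine span of $\{\bar\nu(n):n\in S,\ n>n_0\}$. Suppose that $S$ has a witness, and let $w$ be the least one. Adding $w$ to $S$, or deleting it from $S$, changes neither $P(S)$ nor any of these affine spans with $n_0\le w$. It therefore preserves the least witness. So the sets with a witness cancel in pairs.

Sets containing $1$ have $P(S)=0$. The remaining sets are exactly the free subsets of $E$.

For a free set $S$, the vectors $\bar\nu(n)$, $n\in S$, are linearly independent. Indeed, a linear relation with nonzero coefficient sum would make $1$ a witness. A nontrivial relation with coefficient sum zero would make the least element of its support a witness. Hence $P(S)=q^{-|S|}$. ∎

### 2.2. Counting broken sets

Define
$$\mathcal B_2=\big\{\{n_1<n_2\}\subseteq E: n_2\mid n_1^2\big\},\qquad \mathcal B_3=\big\{\{n_1<n_2<n_3\}\subseteq E:n_3\mid n_1n_2\big\},$$
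and put $\mathcal B=\mathcal B_2\cup\mathcal B_3$. These sets are broken: take $n_0=n_1^2/n_2$ and $n_0=n_1n_2/n_3$ respectively.

In the rest of this section, $u,v$ denote coprime integers with $1\le u<v$.

**Lemma 5.** *We have*
$$|\mathcal B_2|=\frac3{\pi^2}q\log q+O(q),\qquad|\mathcal B_3|=\frac3{2\pi^2}q^2\log q+O(q^2).$$

*Proof.* We use $\sum_{v\le X}\varphi(v)/v^2=(6/\pi^2)\log X+O(1)$. Each member of $\mathcal B_2$ is uniquely of the form $\{guv,gv^2\}$ with $g\ge1$. Thus
$$|\mathcal B_2|=\sum_{2\le v<\sqrt q}\varphi(v)\Big\lfloor\frac{q-1}{v^2}\Big\rfloor=\frac3{\pi^2}q\log q+O(q).$$
Each ordered triple of positive integers with $n_1,n_2<n_3<q$ and $n_3\mid n_1n_2$ is uniquely of the form $(hv,gu,gv)$ with $1\le h<g\le(q-1)/v$. Separating the triples with $n_1=n_2$ gives
$$2|\mathcal B_3|+|\mathcal B_2|=\sum_{2\le v<q}\varphi(v)\binom{\lfloor(q-1)/v\rfloor}{2}=\frac3{\pi^2}q^2\log q+O(q^2).\qquad∎$$

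Let $\mathcal R$ be the family of inclusion-minimal broken sets that have size at most $\log q$ and do not belong to $\mathcal B$.

**Lemma 6.** *We have* $\displaystyle\sum_{B\in\mathcal R}q^{-|B|}\ll 1/q$.

*Proof.* Let $B=\{n_1<\dots<n_j\}$ be a minimal broken set, with $n_0$ as in (2.1). By minimality, all $\lambda_n$ are nonzero. Hence a prime dividing one of $n_0,\dots,n_j$ divides at least two of them, and so
$$\operatorname{rad}(n_1\cdots n_j)\le q^{(j+1)/2}.\tag{2.2}$$

*Sizes $4\le j<50$.* Fix $\varepsilon>0$. For squarefree $r$, the number of $n\le q$ with $\operatorname{rad}(n)\mid r$ is at most
$$q^\varepsilon\prod_{\ell\mid r}(1-\ell^{-\varepsilon})^{-1}\ll_\varepsilon(qr)^\varepsilon.$$
Consequently, for fixed $j$ and $1\le X\le q^j$,
$$\#\{(n_1,\dots,n_j)\in E^j:\operatorname{rad}(n_1\cdots n_j)\le X\}\le Xq^{o(1)}.\tag{2.3}$$
By (2.2), these sizes contribute at most $q^{-3/2+o(1)}$.

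*Sizes $50\le j\le\log q$.* Let $\operatorname{rad}_D(n)$ be the product of the primes that divide $n$ but not $D$. If $D\le q^{\log q}$, then $\omega(D)\ll(\log q)^2$. Rankin's trick gives
$$\begin{aligned}\sum_{n\le q}\operatorname{rad}_D(n)^{-1/3}&\le q^{3/4}\prod_\ell\Big(1+\frac{\ell^{-1/3}}{\ell^{3/4}-1}\Big)\prod_{\ell\mid D}(1-\ell^{-3/4})^{-1}\\&\ll q^{3/4}\exp\big(O(\omega(D)^{1/4})\big).\end{aligned}$$
For large $q$ the left side is therefore at most $q^{4/5}$, uniformly in such $D$.

Now $\operatorname{rad}(n_1\cdots n_j)=\prod_i\operatorname{rad}_{n_1\cdots n_{i-1}}(n_i)$. Summing over $n_j,\dots,n_1$ in turn, we get
$$\sum_{n_1,\dots,n_j\le q}\operatorname{rad}(n_1\cdots n_j)^{-1/3}\le q^{4j/5}.$$
So at most $q^{(j+1)/6+4j/5}$ tuples satisfy (2.2). These sizes contribute at most $\sum_{j\ge50}q^{1/6-j/30}\ll q^{-3/2}$.

*Sizes $j\le3$.* The vectors $(\bar\nu(n_i),1)$, $1\le i\le j$, are linearly independent. Otherwise the support of a relation, with its least element removed, would be a smaller broken set.

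Thus the integer matrix with rows $(\nu(n_i),1)$, $0\le i\le j$, has rank $j$ modulo $q$. Its minors are $O((\log q)^4)$, hence less than $q$ in absolute value, so it also has rank $j$ over $\mathbb Q$. We obtain integers $a_i$ with
$$\prod_{i=0}^jn_i^{a_i}=1,\qquad\sum_{i=0}^ja_i=0,\qquad\gcd(a_0,\dots,a_j)=1.\tag{2.4}$$
Modulo $q$ this relation is a nonzero multiple of (2.1), so every $a_i$ is nonzero. The case $j=1$ is impossible, since $n_0\ne n_1$. For the other two cases we use
$$\sum_{\substack{a,b\ge1\\a+b\ge3}}\ \sum_{v\ge2}v^{1-a-b}<\infty.\tag{2.5}$$

Let $j=2$. Then (2.4) reads $(n_2/n_1)^a=(n_1/n_0)^b$ with coprime $a,b\ge1$. Hence
$$(n_0,n_1,n_2)=(gu^{a+b},\,gu^bv^a,\,gv^{a+b})$$
for some $g,u,v$. If $a=b=1$, then $B\in\mathcal B_2$. For given $a,b,v$ there are at most $qv^{1-a-b}$ choices of $(g,u)$. By (2.5), $\mathcal R$ contains $O(q)$ pairs.

Let $j=3$, and suppose first that no two of the $a_i$ sum to zero. For each prime $\ell$, the equation $\sum a_i\nu_\ell(n_i)=0$ then shows that $\sum\nu_\ell(n_i)\notin\{1,2\}$. So $\operatorname{rad}(n_0n_1n_2n_3)\le q^{4/3}$, and (2.3) leaves at most $q^{4/3+o(1)}$ sets $B$.

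Otherwise the $a_i$ are $a,-a,b,-b$ in some order, with coprime $a,b\ge1$. Then (2.4) equates the $a$-th power of the ratio of two of the $n_i$ with the $b$-th power of the ratio of the other two. Hence
$$\{n_0,n_1,n_2,n_3\}=\{gu^b,\,gv^b,\,hu^a,\,hv^a\}$$
for some $g,h,u,v$. If $a=b=1$, two of the four numbers have the same product as the other two. This forces $n_0n_3=n_1n_2$, so $B\in\mathcal B_3$. For given $a,b,v$ there are at most $q^2v^{1-a-b}$ choices of $(g,h,u)$. By (2.5), $\mathcal R$ contains $O(q^2)$ triples. ∎

**Lemma 7.** *We have* $\displaystyle\sum_{B,B'\in\mathcal B,\ B\ne B'}q^{-|B\cup B'|}\ll1/q$.

*Proof.* By Lemma 5, $\sum_{B\in\mathcal B}q^{-|B|}\ll(\log q)/q$. So disjoint $B,B'$ contribute $O((\log q)^2/q^2)$.

Next fix $n\in E$. It is the smaller element of at most $\tau(n^2)$ members of $\mathcal B_2$, and the larger element of at most $\sqrt n$. It lies in at most $q^{1+o(1)}$ members of $\mathcal B_3$: in the equation $n_0n_3=n_1n_2$, choose the factor on the same side as $n$ and apply the divisor bound. Thus
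$$\sum_{B'\in\mathcal B,\ n\in B'}q^{1-|B'|}\ll q^{-1/2},$$
and the terms with $|B\cap B'|=1$ contribute $O(q^{-3/2}\log q)$.

It remains to treat $|B\cap B'|=2$. For $m<n$ in $E$, let $t(m,n)$ be the number of members of $\mathcal B_3$ containing both. A third element larger than $n$ must divide $mn$. A third element smaller than $n$ must be a multiple of $n/\gcd(m,n)$. Hence
$$t(m,n)\le\tau(mn)+\gcd(m,n).$$
The terms in which $B,B'$ are both triples contribute at most
$$q^{-4}\sum_{m<n}t(m,n)^2\ll q^{-4}\Big(q^{2+o(1)}+\sum_{g<q}g^2(q/g)^2\Big)\ll\frac1q.$$
In the other terms, a pair $\{guv,gv^2\}$, with greatest common divisor $gv$, lies inside a triple. These contribute
$$\ll q^{-3}\Big(q^{1+o(1)}+\sum_{v\ge2}v\sum_{g\le q/v^2}gv\Big)\ll\frac1q.\qquad∎$$

### 2.3. Completion of the proof

For $S\subseteq E$, let $b(S)$ and $b'(S)$ be the numbers of members of $\mathcal B$ and of $\mathcal R$ contained in $S$. Put
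$$\eta(S)=\big|\mathbf 1_{S\text{ free}}-(1-b(S))\big|.$$

If $|S|\le\log q$, then $S$ is free exactly when $b(S)=b'(S)=0$. So $\eta(S)\le\binom{b(S)}2+b'(S)$ for these sets. For each $U\subseteq E$ we have $\sum_{U\subseteq S\subseteq E}q^{-|S|}\le e\,q^{-|U|}$. Lemmas 6 and 7 therefore give
$$\sum_{|S|\le\log q}\eta(S)q^{-|S|}\ll\frac1q.$$

For the larger sets we use $\eta(S)\le1+b(S)$, which gives
$$\sum_{|S|>\log q}\eta(S)q^{-|S|}\le\Big(1+\sum_{B\in\mathcal B}q^{-|B|}\Big)\sum_{i>\log q-3}\frac1{i!}\ll\frac1q.$$

By Lemma 4,
$$\begin{aligned}c(q)&=\sum_{S\subseteq E}(1-b(S))(-1/q)^{|S|}+O(1/q)\\&=\Big(1-\frac1q\Big)^{q-2}-\frac{|\mathcal B_2|}{q^2}\Big(1-\frac1q\Big)^{q-4}+\frac{|\mathcal B_3|}{q^3}\Big(1-\frac1q\Big)^{q-5}+O(1/q).\end{aligned}$$
Each of the three powers of $1-1/q$ equals $e^{-1}+O(1/q)$. Inserting Lemma 5 proves Theorem 1. ∎

## 3. Fractions with composite denominators

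Throughout Sections 3 and 4, $z$ is a sufficiently large real number and implied constants are absolute. Put
$$L=\log\log z,\qquad y=\exp(L^4),\qquad T=2\lceil16L\rceil,\qquad H=z^{L^2}.$$
Let $R$ be the integer with $4L\le2^R<8L$, and let $\mathcal Q$ be the set of primes in $(y,z]$.

We shall twice use the following estimate. If finitely many numbers $w_i\in[0,1]$ have sum at most $8L$, then
$$\Big|\sum_{|S|\le T}(-1)^{|S|}\prod_{i\in S}w_i-\prod_i(1-w_i)\Big|\le\sum_{k>T}\frac{(8L)^k}{k!}\le e^{-T+8eL}\le e^{-10L}.\tag{3.1}$$

Let $m$ be a product of $r$ distinct primes of $\mathcal Q$, where $0\le r\le R$. Put
$$\mathcal F_m=\{j/m:1\le j<m\}.$$
For $a\in\mathcal F_m$, let $d(a)$ be its denominator in lowest terms. This is a squarefree divisor of $m$ exceeding $y$.

If $p\equiv1\pmod m$, then $p>m$, so every $a\in\mathcal F_m$ is a unit modulo $p$. Let $X_m(p)$ be the number of $a\in\mathcal F_m$ that are $d(a)$-th powers modulo $p$.

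**Lemma 8.** *If $p\equiv1\pmod m$ and $F(p)=1$, then $X_m(p)=0$.*

*Proof.* Suppose that $a=n/d\in\mathcal F_m$, in lowest terms, is a $d$-th power modulo $p$. Put $x=1+(d-n)(p-1)/d$. Then $x$ is an integer, $1<x<p$, and $x\equiv a\pmod p$. Hence
$$x^{x-1}\equiv\big(a^{(p-1)/d}\big)^{d-n}\equiv1\pmod p,$$
so $x$ is a nontrivial fixed point. ∎

For $S\subseteq\mathcal F_m$ and $q\mid m$, let $\rho_q(S)$ be the rank modulo $q$ of the vectors $\nu(a)$ with $a\in S$ and $q\mid d(a)$. Define
$$\delta(S)=\prod_{q\mid m}q^{-\rho_q(S)},\qquad w(S)=\prod_{a\in S}\frac1{d(a)}.$$
In Section 4, $\delta(S)$ will appear as the relative density of the primes $p\equiv1\pmod m$ for which every $a\in S$ is a $d(a)$-th power. It would equal $w(S)$ if these conditions were independent. The next proposition shows that they are very nearly independent.

**Proposition 9.** *Uniformly in $m$,*
$$\sum_{S\subseteq\mathcal F_m,\ |S|\le T}|\delta(S)-w(S)|\le y^{-1/3}.$$

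*Proof.* We may assume $m>1$. Dependence of a set of fractions means multiplicative dependence, that is, linear dependence of the vectors $\nu(a)$ over $\mathbb Q$.

*Step 1: independent sets.* Since $m\le z^R$, the entries of $\nu(a)$, $a\in\mathcal F_m$, have absolute value at most $h:=e^{2L}$. A minor of order at most $T$ formed from these vectors has absolute value at most
$$(Th)^T=\exp(O(L^2))<y.$$
So an independent set of size at most $T$ remains independent modulo every $q\mid m$. For such a set, $\delta(S)=w(S)$.

*Step 2: reduction to minimal dependent sets.* Let $S$ be dependent, with $|S|\le T$. Choose a minimal dependent subset $C$ of $S$, and an element $a_0\in C$ of least denominator. Extend $C\setminus\{a_0\}$ to a maximal independent subset $I=(C\setminus\{a_0\})\sqcup J$ of $S$.

Both $\delta(S)$ and $w(S)$ lie between $0$ and $\delta(I)=w(I)$. Therefore
$$|\delta(S)-w(S)|\le w(C\setminus\{a_0\})\,w(J).$$

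The exponent vectors of the elements of $S$ lie in the $\mathbb Q$-span of those of $I$. This span projects injectively onto some set of at most $T$ coordinates. It therefore contains $\nu(a)$ for at most $(2h+1)^T$ elements $a\in\mathcal F_m$. Thus each triple $(C,a_0,J)$ arises from at most
$$\big((2h+1)^T+1\big)^T=\exp(O(L^3))$$
sets $S$.

Next put
$$\lambda=\sum_{a\in\mathcal F_m}\frac1{d(a)}=\sum_{d\mid m,\ d>1}\frac{\varphi(d)}d=\prod_{q\mid m}\Big(2-\frac1q\Big)-1.$$
Since $r2^r/y<1$, we have
$$2^r-2\le\lambda\le2^r<8L.\tag{3.2}$$
In particular $\sum_{J\subseteq\mathcal F_m}w(J)\le e^\lambda\le e^{8L}$. The sum in the proposition is therefore at most
$$\exp(O(L^3))\sum_{(C,a_0)}w(C\setminus\{a_0\}).\tag{3.3}$$

*Step 3: counting minimal dependent sets.* First we show that $|C|\ge3$. No element of $\mathcal F_m$ equals $1$. If $a,a'\in\mathcal F_m$ are dependent, then $a^i=(a')^j$ with $i,j>0$, because both lie in $(0,1)$. So $d(a)^i=d(a')^j$. The denominators are squarefree and exceed $1$, so $i=j$ and $a=a'$.

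Write $C=\{n_0/d_0,\dots,n_{k-1}/d_{k-1}\}$ in lowest terms, with $a_0=n_0/d_0$ and $3\le k\le T$. There are at most $T(8L)^T$ choices for $k$ and the denominators. Fix one such choice.

A multiplicative relation on $C$ involves every element of $C$. Hence a prime $\ell\nmid m$ that divides one numerator divides at least two. Since $n_i<d_i\le m$, the number of possible tuples of numerators is at most
$$(d_0\cdots d_{k-1})^{1/2}\sum(n_0\cdots n_{k-1})^{-1/2}.$$
Here the sum runs over tuples of positive integers whose prime factors are at most $m$ and which satisfy $\nu_\ell(n_0\cdots n_{k-1})\ne1$ for all $\ell\nmid m$. That sum equals
$$\prod_{\ell\mid m}(1-\ell^{-1/2})^{-k}\prod_{\ell\le m,\ \ell\nmid m}\Big((1-\ell^{-1/2})^{-k}-k\ell^{-1/2}\Big).\tag{3.4}$$

For $0<x\le2^{-1/2}$ we have $(1-x)^{-1}\le e^{2x}$. We also have
$$(1-x)^{-k}-kx\le\exp(O(k^2x^2)).$$
This follows from the previous inequality if $kx\ge1$, and from Taylor's theorem if $kx<1$. So (3.4) is at most
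$$\exp\big(2kRy^{-1/2}+O(k^2\log\log m)\big)=\exp(O(L^3)).$$

The contribution of the fixed denominators to the sum in (3.3) is therefore at most
$$\exp(O(L^3))\Big(\frac{d_0}{d_1\cdots d_{k-1}}\Big)^{1/2}\le\exp(O(L^3))\,y^{-1/2},$$
because $d_0\le d_1$ and $d_2>y$. Summing over the denominators bounds (3.3) by $\exp(O(L^3))y^{-1/2}$. Since $\log y=L^4$, this is at most $y^{-1/3}$ for large $z$. ∎

Proposition 9, together with (3.1) and (3.2), gives
$$\Big|\sum_{S\subseteq\mathcal F_m,\ |S|\le T}(-1)^{|S|}\delta(S)\Big|\le e^{-\lambda}+e^{-10L}+y^{-1/3}\ll e^{-2^{r}}.\tag{3.5}$$

## 4. The sieve

For a Galois number field $K$, let $n_K$ be its degree and $\Delta_K$ the absolute value of its discriminant. We use the standard bounds [Se, §1.4]
$$\frac12\sum_{\ell\mid\Delta_K}\log\ell\le\frac{\log\Delta_K}{n_K}\le\log n_K+\sum_{\ell\mid\Delta_K}\log\ell.\tag{4.1}$$
Let $\pi(N;K)$ be the number of primes $p\le N$ that split completely in $K$. Define
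$$\mathcal E(N,H)=\sup_K\Big|\pi(N;K)-\frac{\operatorname{li}(N)}{n_K}\Big|,$$
where $K$ runs over the Kummer fields with $n_K\le H$ and $\Delta_K^{1/n_K}\le H^2$.

Let $m$ be as in Section 3, and let $S\subseteq\mathcal F_m$ with $|S|\le T$. Let $t$ be a product of at most $T$ distinct primes of $\mathcal Q$, none dividing $m$. Consider the Kummer field
$$K_{m,t,S}=\mathbb Q\big(\xi_{mt},\ a^{1/d(a)}\ (a\in S)\big).$$

**Lemma 10.** *The field $K=K_{m,t,S}$ satisfies*
$$n_K=\frac{\varphi(m)\varphi(t)}{\delta(S)}\le H,\qquad\Delta_K^{1/n_K}\le H^2.$$
*A prime $p$ splits completely in $K$ if and only if $p\equiv1\pmod{mt}$ and every $a\in S$ is a $d(a)$-th power modulo $p$.*

*Proof.* Let $q\mid m$, so that $q$ is odd. If a rational number $b$ is not a $q$-th power in $\mathbb Q$, then $X^q-b$ is irreducible and has a nonabelian splitting field. So $b$ is not a $q$-th power in the abelian field $\mathbb Q(\xi_{mt})$.

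By Kummer theory, adjoining to $\mathbb Q(\xi_{mt})$ the numbers $a^{1/q}$ with $a\in S$ and $q\mid d(a)$ gives an extension of degree $q^{\rho_q(S)}$. As $q$ varies these degrees are coprime, and the compositum is $K$. This proves the formula for $n_K$.

Every ramified prime divides $mt$ or the numerator of an element of $S$. Thus both $n_K$ and the product of the ramified primes are at most
$$mt\cdot m^T\le z^{R+T+RT}\le H,$$
since $R+T+RT\ll L\log L$. Now (4.1) gives the discriminant bound.

Finally, $mt$ is odd, so $p$ splits completely in $\mathbb Q(\xi_{mt})$ exactly when $p\equiv1\pmod{mt}$. Such a prime exceeds $m$, so each polynomial $X^{d(a)}-a$ is defined and separable modulo $p$. It splits into linear factors modulo $p$ exactly when $a$ is a $d(a)$-th power. ∎

**Proposition 11.** *For all sufficiently large $z$ and all $N\ge3$,*
$$\#\mathcal A(N)\ll\pi(N)\,\frac{L^4}{\log z}\exp\Big(\frac{\log L\,\log\log L}{\log2}\Big)+H\,\mathcal E(N,H).$$

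*Proof.* For a prime $p$, let $m(p)$ be the product of the $R$ smallest primes of $\mathcal Q$ dividing $p-1$. If there are fewer than $R$ such primes, take the product of all of them. For $m$ as in Section 3, put
$$\mathcal Q_m=\begin{cases}\{\ell\in\mathcal Q:\ell\nmid m\}&\text{if }\omega(m)<R,\\ \{\ell\in\mathcal Q:\ell\nmid m,\ \ell<\max_{q\mid m}q\}&\text{if }\omega(m)=R.\end{cases}$$
Let $Y_m(p)$ be the number of primes of $\mathcal Q_m$ dividing $p-1$. If $p\in\mathcal A(N)$ and $m(p)=m$, then $p\equiv1\pmod m$ and $Y_m(p)=0$. By Lemma 8, also $X_m(p)=0$.

Since $T$ is even, every integer $X\ge0$ satisfies
$$\sum_{k\le T}(-1)^k\binom Xk\ge\mathbf 1_{X=0}\ge0.$$
Multiply these inequalities for $X_m(p)$ and $Y_m(p)$, and sum over $p\le N$ with $p\equiv1\pmod m$. By Lemma 10,
$$\#\{p\in\mathcal A(N):m(p)=m\}\le\sum_{S}\sum_t(-1)^{|S|}\mu(t)\,\pi(N;K_{m,t,S}).\tag{4.2}$$
Here $S$ runs over the subsets of $\mathcal F_m$ of size at most $T$, and $t$ runs over the products of at most $T$ distinct primes of $\mathcal Q_m$.

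There are at most $z^{R+T+RT}\le H$ triples $(m,t,S)$ in total. So replacing every $\pi(N;K)$ by $\operatorname{li}(N)/n_K$ costs at most $H\mathcal E(N,H)$ altogether. The right side of (4.2) then becomes
$$\frac{\operatorname{li}(N)}{\varphi(m)}\Big(\sum_S(-1)^{|S|}\delta(S)\Big)\Big(\sum_t\frac{\mu(t)}{\varphi(t)}\Big).\tag{4.3}$$

Put $V_m=\prod_{\ell\in\mathcal Q_m}\big(1-\frac1{\ell-1}\big)$. By Mertens' estimates,
$$\sum_{\ell\in\mathcal Q}\frac1{\ell-2}\le L,\qquad V_m\ge V_1\asymp\frac{\log y}{\log z}=L^4e^{-L}.$$
By (3.1), the sum over $t$ in (4.3) is $V_m+O(e^{-10L})=O(V_m)$. Using (3.5) for the sum over $S$, we obtain
$$\#\mathcal A(N)\ll\pi(N)\sum_m\frac{V_m}{\varphi(m)}\,e^{-2^{\omega(m)}}+H\mathcal E(N,H).\tag{4.4}$$

Consider first the terms with $\omega(m)=R$. Select each $\ell\in\mathcal Q$ independently with probability $1/(\ell-1)$. Then $V_m/\varphi(m)$ is the probability that the $R$ smallest selected primes are those dividing $m$. These events are disjoint. So these terms contribute at most $e^{-2^R}\le(\log z)^{-4}$ to the sum in (4.4).

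If $\omega(m)<R$, then $V_m/\varphi(m)=V_1\prod_{q\mid m}(q-2)^{-1}$. These terms contribute at most
$$V_1\sum_{r\ge0}\frac{L^re^{-2^r}}{r!}\ll\frac{L^4}{\log z}\,\max_{u\in\mathbb R}\exp(u\log L-2^u).$$
The maximum occurs at $2^u=\log L/\log2$. The exponent there is
$$\frac{\log L}{\log2}\big(\log\log L-\log\log2-1\big)\le\frac{\log L\,\log\log L}{\log2}.\qquad∎$$

## 5. Proofs of Theorems 2 and 3

### 5.1. Proof of Theorem 2

We use the effective Chebotarev theorem of Lagarias and Odlyzko [LO], together with Stark's bound [St] for the exceptional zero. The combined statement is recorded in [KLS, Lemma 2]. It gives an absolute constant $c>0$ such that, if $K\ne\mathbb Q$ is Galois and $\log N\ge10n_K(\log\Delta_K)^2$, then
$$\Big|\pi(N;K)-\frac{\operatorname{li}(N)}{n_K}\Big|\ll N\exp\Big(-\frac{c\log N}{\max\{\Delta_K^{1/n_K},\log\Delta_K\}}\Big)+N\exp\Big(-c\sqrt{\frac{\log N}{n_K}}\Big).\tag{5.1}$$

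Choose $z$ by $\log z=\log_2N/(\log_3N)^3$. Then $L\le\log_3N$, so
$$\log H\le\frac{\log_2N}{\log_3N},\qquad H=(\log N)^{o(1)}.$$
Every field in the definition of $\mathcal E(N,H)$ has $n_K\le H$, $\Delta_K^{1/n_K}\le H^2$ and $\log\Delta_K\le2H\log H$. So (5.1) applies for large $N$. With the prime number theorem for $K=\mathbb Q$, it gives
$$H\mathcal E(N,H)\ll N\exp\big(-(\log N)^{1/3}\big).$$
Also $L^4/\log z\le(\log_3N)^7/\log_2N$, and $\log L\,\log\log L\le\log_4N\,\log_5N$. Theorem 2 now follows from Proposition 11. ∎

### 5.2. Proof of Theorem 3

A general Chebotarev theorem under a zero-free half-plane is proved in [FSW]. We need only the following crude form, for which we give the standard argument.

**Lemma 12.** *Let $0<\theta\le1/2$. Let $K$ be a Galois number field such that $\zeta_K(s)\ne0$ for $\operatorname{Re}s>1-\theta$, and put $A=1+n_K^{-1}\log\Delta_K$. Then for $N\ge3$,*
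$$\pi(N;K)=\frac{\operatorname{li}(N)}{n_K}+O_\theta\big(AN^{1-\theta/4}\big).$$

*Proof.* Write $s=\sigma+it$. We use two standard estimates, both with absolute constants [LO, §5]. First, the number of nontrivial zeros $\rho$ of $\zeta_K$ with $|\operatorname{Im}\rho-t|\le1$ is $O(n_KA\log(|t|+2))$. Second, for $1/2\le\sigma\le2$,
$$\frac{\zeta_K'}{\zeta_K}(s)+\frac1{s-1}=\sum_{|\operatorname{Im}\rho-t|\le1}\frac1{s-\rho}+O\big(n_KA\log(|t|+2)\big).$$
For $1-\theta/2\le\sigma\le2$, the right side is therefore $O_\theta(n_KA\log(|t|+2))$.

Write $-\zeta_K'/\zeta_K(s)=\sum_k\Lambda_K(k)k^{-s}$ and $\psi_K(x)=\sum_{k\le x}\Lambda_K(k)$. Moving the line of integration to $\sigma=1-\theta/2$ gives, for $x\ge1$,
$$\int_0^x\psi_K(u)\,du=\frac1{2\pi i}\int_{(2)}-\frac{\zeta_K'}{\zeta_K}(s)\frac{x^{s+1}}{s(s+1)}\,ds=\frac{x^2}2+O_\theta\big(n_KAx^{2-\theta/2}\big).$$
The function $\psi_K$ is nondecreasing. Differencing over intervals of length $\frac12x^{1-\theta/4}$ on either side of $x$ gives
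$$\psi_K(x)=x+O_\theta\big(n_KAx^{1-\theta/4}\big)\qquad(x\ge2).$$

We have $0\le\Lambda_K(k)\le n_K\Lambda(k)$, where $\Lambda$ is the von Mangoldt function. So proper prime powers contribute $O(n_K\sqrt x)$ to $\psi_K(x)$. By (4.1), ramified primes contribute $O(n_KA)$. For unramified $p$, the value $\Lambda_K(p)$ is $n_K\log p$ if $p$ splits completely, and $0$ otherwise. Hence
$$\sum_{\substack{p\le x\\p\text{ splits completely}}}\log p=\frac x{n_K}+O_\theta\big(Ax^{1-\theta/4}\big).$$
Partial summation completes the proof. ∎

Now assume (Z). We may take $\theta\le1/2$. Choose $z$ by $\log z=\log N/(\log_2N)^3$. Then $L\le\log_2N$, so $H\le N^{1/\log_2N}$. By Lemma 12,
$$H\mathcal E(N,H)\ll_\theta H(1+2\log H)N^{1-\theta/4}=N^{1-\theta/4+o(1)}.$$
Also $L^4/\log z\le(\log_2N)^7/\log N$, and $\log L\,\log\log L\le\log_3N\,\log_4N$. Theorem 3 now follows from Proposition 11. ∎
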